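\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dcat}{dcat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\dTC}{dTC}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\dsecat}{dsecat}
\DeclareMathOperator{\asecat}{asecat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cI{{\mathcal I}}
\def\cU{{\mathcal U}}

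\begin{document}

\title[Distributional invariants away from small primes]{Distributional and Classical Sectional Category away from Small Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fibration $p$, we prove that $\dsecat(p)\le n$ is equivalent to $\secat(p)\le n$ provided that, for each prime $\ell\le n+1$, the components of the fiber are acyclic mod $\ell$ and the monodromy has no cycle of length $\ell$ on them. Neither condition can be dropped at any of these primes. For simply connected $X$, this raises the rational cup-length bounds of Dranishnikov and Jauhari to $\dcat(X)\ge\cat(X_\Q)$ and $\dTC(X)\ge\TC(X_\Q)$, with equality for rational spaces. We also obtain an integral cohomological bound with the optimal constant, construct simply connected finite complexes with $\dcat=1$ and arbitrarily large $\cat$, and show that the Klein bottle has $\dTC=3<4=\TC$.
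\end{abstract}

\maketitle

\section{Introduction}

Think of a robot with configuration space $X$ that is able to divide itself. To pass from $x$ to $y$, it splits into at most $n+1$ pieces, sends each piece along its own path, and puts itself together again at $y$. The paths and the masses of the pieces must vary continuously with $(x,y)$. If the pieces carry the numbers $0,\dots,n$, then the least possible $n$ is Farber's topological complexity $\TC(X)$~\cite{Fa}. If they carry no numbers, it is the distributional topological complexity $\dTC(X)$ of Dranishnikov and Jauhari~\cite{DJ}. The latter was found independently, with a different topology on measures, by Knudsen and Weinberger~\cite{KW1}. Keeping $y$ fixed gives the LS-category $\cat(X)$ and its version $\dcat(X)$. These are special cases of the sectional category $\secat(p)$ of a fibration and of its distributional version $\dsecat(p)\le\secat(p)$. How much can be saved by erasing the numbers?

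Sometimes the saving is large: $\dTC(\R P^n)=1$ for all $n$. The limits on it that we know are of two kinds. The first is cohomological. Theorems 4.7 and 4.12 of~\cite{DJ} bound $\dcat$ and $\dTC$ from below by means of symmetric products, and yield the rational cup-length and the rational zero-divisor cup-length as lower bounds. Daundkar and Garc\'ia-Calcines~\cite{DG} obtained such bounds for general fibrations. The second kind comes from the fundamental group. One has $\dcat=\cat$ for torsion-free groups~\cite{KW1} and for certain essential manifolds~\cite{J2}. One has $\dTC=\TC$ for groups with unique roots, by Dranishnikov~\cite{Dr}; see Jauhari and Knudsen~\cite{JK} for extensions.

Our main result says that any saving is due to a small prime.

\begin{thm}\label{main}
Let $p:E\to B$ be a fibration with fiber $F$, and let $n\ge0$. Assume that for every prime $\ell\le n+1$,
\begin{itemize}
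\item[(a)] $H_i(F;\Z/\ell)=0$ for all $i>0$;
\item[(b)] no element of $\pi_1(B)$ has an orbit of exactly $\ell$ points in $\pi_0(F)$.
\end{itemize}
Then $\dsecat(p)\le n$ if and only if $\secat(p)\le n$.
\end{thm}

There is no assumption of finite dimension, finite type, or nilpotency. For discrete $F$, the theorem gives back the equalities for groups quoted above. For simply connected $X$ and any prime $\ell$, it gives
\begin{align*}
\dcat(X)&\ge\cat(X_\Q), & \dcat(X)&\ge\min\{\cat(X_{(\ell)}),\ \ell-1\},\\
\dTC(X)&\ge\TC(X_\Q), & \dTC(X)&\ge\min\{\TC(X_{(\ell)}),\ \ell-1\}.
\end{align*}
Thus the cup-lengths of~\cite{DJ} can be replaced by the rational invariants that they approximate. For rational spaces, the inequalities on the left are equalities.

The range of primes in Theorem~\ref{main} is exact: deleting (a) or (b) for a single prime $\ell\le n+1$ makes it false. In particular, for each $\ell$ there are simply connected $\ell$-local finite complexes with $\dcat=\ell-1$ and arbitrarily large $\cat$. In cohomology, the small primes cost exactly a factorial. If $u_1,\dots,u_m\in\ker p^*$, with any coefficients, and $m!\,u_1\cdots u_m\ne0$, then $\dsecat(p)\ge m$, and the factor $m!$ is optimal.

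Condition (b) matters even for torsion-free groups. We show that the Klein bottle has $\dTC=3$, while its $\TC$ is $4$ by~\cite{CV}. This settles the remaining case of \cite[Question~6.10]{DJ} and answers \cite[Question~1.5]{JK}. A related example disproves \cite[Conjecture~1.4]{JK}.

Section~\ref{prelim} collects definitions and standard facts. In Section~\ref{model}, we characterize $\dsecat$ by a simplicial model. As a by-product, the invariants of~\cite{DJ} and~\cite{KW1} agree on metrizable spaces of CW homotopy type. Section~\ref{lower} contains the cohomological bound, and Section~\ref{comparison} contains the proof of Theorem~\ref{main} and its consequences. The examples are in Section~\ref{computations}, and Section~\ref{epilogue} records what is left open.

\section{Classical and Distributional Invariants}\label{prelim}

\subsection{Definitions}
Throughout, $p:E\to B$ is a Hurewicz fibration of nonempty metrizable spaces of CW homotopy type (for example, ANRs), and $B$ is path-connected. The fiber $F$ is then also metrizable and of CW homotopy type. When a metric is needed on a CW complex, we pass to a homotopy equivalent metric polyhedron. Auxiliary constructions are made in compactly generated spaces. The letter $\ell$ denotes a prime.

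The number $\secat(p)$ is the least $n$ such that $B$ is covered by $n+1$ open sets over which $p$ has sections. By Schwarz's theorem~\cite{Sch}, $\secat(p)<m$ if and only if the fiberwise join of $m$ copies of $p$ has a section.

For a metric space $Z$, let $\cB_m(Z)$ be the space of probability measures supported on at most $m$ points, with the L\'evy--Prokhorov metric. Its topology is the weak topology defined by bounded continuous functions~\cite{Bi}, so $\cB_m$ is a functor that preserves homotopies. The measures in $\cB_m(E)$ supported in a single fiber form a Hurewicz fibration $\cB_m(p):E_m\to B$ with fiber $\cB_m(F)$ \cite[Proposition~5.1]{DJ}. By definition~\cite{J1}, $\dsecat(p)<m$ if and only if $\cB_m(p)$ has a section.

The number $\dsecat(p)$ is a homotopy invariant and is at most $\secat(p)$. It does not increase under pull-back. If there is a map $E\to E'$ over $B$, then $\dsecat(p')\le\dsecat(p)$; see \cite[Section~2]{DG}.

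For a path-connected space $X$, the based path fibration $P_0(X)\to X$ gives $\cat(X)$ and $\dcat(X)$. Evaluation of free paths at $r\ge2$ points, $P(X)\to X^r$, gives $\TC_r(X)$ and $\dTC_r(X)$. We omit $r$ when $r=2$.

\subsection{Localization}
Let $k$ be a subring of $\Q$ or the field $\Z/\ell$. We call a map \emph{$k$-acyclic} if all its homotopy fibers have the $k$-homology of a point. By the Serre spectral sequence, it is equivalent to ask that the map be a homology isomorphism for every local system of $k$-modules on the target. Hence finite products and homotopy colimits of $k$-acyclic maps are $k$-acyclic.

Let $R\subset\Q$ be a subring. A space $Y$ is \emph{$R$-local} if $\Map(-,Y)$ takes $R$-homology equivalences of CW complexes to weak equivalences. We use the following facts~\cite{Bo,BK}, passing to singular complexes where necessary.
\begin{itemize}
\item[(L1)] There is a functor $Y\mapsto Y_R$ with $R$-local values and a natural $R$-homology equivalence $Y\to Y_R$. This map is a weak equivalence if $Y$ is $R$-local.
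\item[(L2)] If $Y$ is simply connected, then $\pi_*(Y_R)=\pi_*(Y)\otimes R$. Such a $Y$ is $R$-local if and only if its reduced integral homology groups are $R$-modules. Also, $S^1_R\simeq K(R,1)$.
\item[(L3)] Homotopy limits of $R$-local spaces are $R$-local. In particular, this applies to the space of sections of a fibration with $R$-local fibers over a CW complex.
\item[(L4)] Let $q:Q\to V$ be a fibration with simply connected $R$-local fibers, and let $U\to V$ be an $R$-acyclic map of CW complexes. If this map lifts to $Q$, then $q$ has a section.
\end{itemize}
Fact (L4) holds because the obstructions lie in the groups $H^*(V,U;M)=0$, where $M$ is a local system of $R$-modules.

\subsection{Diagrams}
Let $\cC$ be a small category. A \emph{free $\cC$-complex} is a functor from $\cC$ to spaces that is built, skeleton by skeleton, from cells $\cC(c,-)\times D^j$; see~\cite{DL}. A natural map on such a cell is the same as a map from $D^j$ to the value of the target at $c$. Therefore, natural maps out of a free $\cC$-complex lift up to homotopy along objectwise weak equivalences, and the usual cellular obstruction theory applies to them (compare~\cite{DK}).

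\section{Simplicial Characterization of $\dsecat$}\label{model}

\subsection{Two topologies on measures}
Fix $m\ge1$. For a finite set $A$, let $\Delta(A)$ be the simplex of probability measures on $A$. For a space $Y$, let $D(Y)$ be the set of probability measures supported on at most $m$ points of $Y$, with the quotient topology given by the maps
$$Y^A\times\Delta(A)\to D(Y),\qquad (f,t)\mapsto f_*t,\qquad |A|\le m.$$
Let $J(Y)$ be the join of $m$ copies of $Y$.

For a nonempty set $S$, the space $D(S)$ is the $(m-1)$-skeleton of the simplex spanned by $S$. The space $J(S)$ is the $(m-2)$-connected complex whose simplices are the nonempty subsets of $\{1,\dots,m\}\times S$ with distinct first coordinates. Both functors are built from finite powers by colimits, so they commute with geometric realization. In particular, $D(|K|)=|k\mapsto D(K_k)|$ is a CW complex for every simplicial set $K$.

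\begin{lemma}\label{topologies}
Let $F$ be metrizable and let $|K|\to F$ be a homotopy equivalence. Then the induced map $D(|K|)\to\cB_m(F)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Both functors preserve homotopies. By Dowker's theorem~\cite{Dow}, we may therefore assume that $K$ is a simplicial complex and that $F$ is the set $|K|$ with the metric $\sum_v|x_v-x'_v|$ in barycentric coordinates.

For a finite subcomplex $K'$, the map $D(|K'|)\to\cB_m(|K'|)$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. Every compact subset of $D(|K|)$ lies in some such $D(|K'|)$. So it is enough to prove the following claim.

\smallskip
\emph{Any map $g:Y\to\cB_m(F)$ with $Y$ compact can be deformed into $\cB_m(|K'|)$ for some finite $K'$, in such a way that a measure supported in a subcomplex stays supported in it.}
\smallskip

Define $c:F\to F$ by making $c(x)_v$ proportional to $\max\{0,\,x_v-\frac12\max_wx_w\}$. This map takes the open ball $V_x$ of radius $\frac14\max_wx_w$ about $x$ into the smallest closed simplex containing $x$. It is continuous, and the linear homotopy $c_t$ from the identity to $c$ preserves every closed simplex.

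For open $V\subset F$, the condition $\mu(V)>0$ is open in $\mu$. By compactness, there is a finite union $V$ of balls $V_x$ such that $g(y)(V)>0$ for all $y$. Then $c(V)\subset|K'|$ for a finite $K'$. Choose a continuous $h:F\to[0,1]$ that is positive exactly on $V$. Deform $g(y)$ linearly to the measure
$$h\cdot g(y)\Big/\int h\,dg(y).$$
This deformation is continuous and does not enlarge supports. Pushing forward by $c_t$ completes the required homotopy.
\end{proof}

\subsection{The model}
Let $B_\bullet$ be the singular complex of $B$. The singular complex of $E$ deformation retracts over $B_\bullet$ onto a minimal fibration $E_\bullet\to B_\bullet$. This is a simplicial fiber bundle, associated to a principal bundle with a simplicial structure group, and its fiber $F_\bullet$ satisfies $|F_\bullet|\simeq F$~\cite{May}. For $\sigma\in B_k$, let $E_\sigma$ be the set of simplices of $E_\bullet$ lying over $\sigma$. For a functor $\Phi$ from sets to spaces, put
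$$\Phi[p]=\Big|\,k\mapsto\coprod_{\sigma\in B_k}\Phi(E_\sigma)\,\Big|\longrightarrow|B_\bullet|.$$
Then $D[p]$ and $J[p]$ are the associated bundles with fibers $D(|F_\bullet|)$ and $J(|F_\bullet|)$. In particular, they are Serre fibrations over $|B_\bullet|$.

\begin{prop}\label{char}
We have $\dsecat(p)<m$ if and only if $D[p]$ has a section, and $\secat(p)<m$ if and only if $J[p]$ has a section.
\end{prop}

\begin{proof}
The map $|E_\bullet|\to E$ induces a map $D[p]\to E_m$ over the homotopy equivalence $|B_\bullet|\to B$. By Lemma~\ref{topologies}, it is a weak equivalence on fibers. So $D[p]$ has a section if and only if the pull-back of $\cB_m(p)$ to $|B_\bullet|$ does, and this happens if and only if $\cB_m(p)$ has one. The second claim follows from Schwarz's theorem and the homotopy invariance of $\secat$.
\end{proof}

The \emph{analog} sectional category $\asecat(p)$ of~\cite{KW1} is defined like $\dsecat(p)$, but with the topology that $E_m$ inherits from $D(E)$. Knudsen and Weinberger conjectured that the resulting category and complexity agree with the distributional ones for metrizable spaces. They proved equality for proper maps and for finite groups~\cite{KW2}.

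\begin{cor}\label{analog}
For every $p$ as in Section~\ref{prelim}, $\asecat(p)=\dsecat(p)$.
\end{cor}

\begin{proof}
The quotient topology is finer, so $\dsecat(p)\le\asecat(p)$. The map $D[p]\to E_m$ is continuous for the finer topology as well, and with that topology $E_m\to B$ is still a fibration~\cite{KW1}. A section of $D[p]$ gives a homotopy section of this fibration, and hence a section.
\end{proof}

In the proofs of Theorems~\ref{factorial} and~\ref{main}, we write $B$, $E$, $F$ for $|B_\bullet|$, $|E_\bullet|$, $|F_\bullet|$.

\section{Lower Bounds}\label{lower}

\subsection{A bound with arbitrary coefficients}

\begin{thm}\label{factorial}
Suppose that $\dsecat(p)<m$. If a cohomology class $u$ of $B$, with constant or local coefficients, vanishes on the $m$-fold fiberwise join of $p$, then $m!\,u=0$. In particular,
$$m!\;u_1\smile\cdots\smile u_m=0\qquad\text{whenever } p^*u_1=\dots=p^*u_m=0.$$
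\end{thm}

\begin{proof}
Let $C_*$ denote oriented simplicial chains, so that $C_iD(S)=\Lambda^{i+1}\Z[S]$ for $0\le i<m$. Define $\tau:C_*D(S)\to C_*J(S)$ by
$$\tau(s_0\wedge\dots\wedge s_i)=\sum_{g\in\Sigma_m}(g(1),s_0)\wedge\dots\wedge(g(i+1),s_i).$$
The right side is alternating in the $s_a$. If two of them coincide, its terms cancel in pairs. So $\tau$ is well defined and natural for all maps of sets. Reindexing the sum over $\Sigma_m$ shows that $\tau$ commutes with the boundary. In degree $0$, it multiplies the augmentation by $m!$.

Let $M$ be the coefficient system, and let $M_\sigma$ be its group of sections over $\sigma$. For $\Phi=D$ or $J$, the groups $H^*(\Phi[p];M)$ are computed by the double complex
$$\prod_{\sigma\in B_k}\Hom(C_i\Phi(E_\sigma),M_\sigma).$$
The projections $d:D[p]\to B$ and $j:J[p]\to B$ correspond to the augmentations. Hence $\tau$ induces a homomorphism
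$$\tau^*:H^*(J[p];M)\to H^*(D[p];M)\qquad\text{with}\qquad\tau^*j^*=m!\,d^*.$$
By Proposition~\ref{char}, $d^*$ is injective. So $j^*u=0$ implies $m!\,u=0$.

Finally, $J[p]$ is covered by the $m$ open sets on which one of the join coordinates is positive. On each of them, $j$ factors through $E$. Therefore $j^*(u_1\smile\cdots\smile u_m)=0$.
\end{proof}

\begin{rem}
Over $\Q$, we recover \cite[Corollaries~4.8 and~4.13]{DJ} and the rational bound of~\cite{DG}. For a finite complex $X$, Theorem~\ref{factorial} also contains \cite[Theorems~4.7 and~4.12]{DJ} over every ring. Those theorems require the factors of a nonzero product $u_1\cdots u_m$ to be pulled back along the diagonal $Y\to SP^{m!}(Y)$, where $Y=X$ or $X\times X$.

Such classes are divisible by $m!$. Indeed, classes on $SP^{m!}(Y)$ extend to $SP^\infty(Y)$~\cite{Do}, and there the diagonal becomes the standard inclusion followed by multiplication by $m!$. The mod $\ell$ cohomology of $SP^\infty(Y)$, a product of Eilenberg--MacLane spaces, is generated by primitive elements. So multiplication by $\ell$ is zero on reduced mod $\ell$ homology. On reduced integral chains, it is therefore homotopic to $\ell$ times a chain map. Factoring $m!$ into primes gives $u_1=m!\,u'$. If $u_1$ is a zero-divisor, we make $u'$ one by subtracting $\mathrm{pr}_1^*\Delta^*u'$. Now Theorem~\ref{factorial} applies to $u',u_2,\dots,u_m$.
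\end{rem}

\subsection{The constant is optimal}

\begin{ex}\label{circle}
\emph{For every $m$, there is a circle bundle $p$ over a closed manifold with $\dsecat(p)<m$ whose Euler class $e\in\ker p^*$ has $e^m$ of order exactly $m!$.}

By Carath\'eodory's theorem \cite[\S4.1]{GS}, each nonzero vector in $\C^m$ has the form $(\int z\,d\mu,\dots,\int z^m\,d\mu)$ for a unique positive measure $\mu$ on $S^1$ supported on at most $m$ points. By the Vandermonde determinant, no such $\mu\ne0$ gives the zero vector. After normalization, we get an equivariant homeomorphism of $\cB_m(S^1)$ onto the unit sphere of the representation with weights $1,\dots,m$; compare~\cite{ABF}.

Let $\eta$ be the Hopf line bundle over $\C P^m$. By the above, $\cB_m$ applied to the circle bundle of $\eta$ is the sphere bundle $B=S(\eta\oplus\eta^2\oplus\dots\oplus\eta^m)$. Let $p$ be the pull-back of that circle bundle to $B$. Then $\cB_m(p)$ has a tautological section. The Euler class of $\eta\oplus\dots\oplus\eta^m$ is $m!$ times a generator, so the Gysin sequence shows that $e^m$ has order $m!$.
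\end{ex}

\section{Comparison with the Classical Invariants}\label{comparison}

Theorem~\ref{main} is trivial for $n=0$. We fix $m=n+1\ge2$ and $R=\Z[1/m!]$, and look for a map $D[p]\to J[p]$ over $B$. The idea is to construct it first for sets of at most $m$ points, coherently for all injections between them. Over $R$, the category of these injections has cohomological dimension less than $m$, whereas $m$-fold joins are $(m-2)$-connected. So there are no obstructions.

\subsection{A resolution of $D[p]$}
Let $\cI$ be the category of the sets $\{1,\dots,k\}$, $1\le k\le m$, and injections. Let $\cU(A)$ be the realization of the nerve of the category of objects over $A$. Then $\cU$ is a free $\cI$-complex with contractible values. Sending a vertex $i:A'\to A$ to the barycenter of $i(A')$ and extending affinely defines a natural map $\theta_0:\cU\to\Delta$.

The cellular chains $C_*(\cU;R)$ form a projective resolution of the constant functor $R$ on $\cI$. So do the oriented chains of $\Delta(A)$:
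\begin{equation}\label{resolution}
0\to\Lambda^mR[A]\to\dots\to\Lambda^2R[A]\to R[A]\to R\to0.
\end{equation}
Indeed, $\Lambda^kR[A]=R[\cI(\{1,\dots,k\},A)]\otimes_{\Sigma_k}\mathrm{sgn}$ is a direct summand of a representable functor, because $k!$ is invertible in $R$.

For a set $S$, define
$$W(S)=\Big(\coprod_{A\in\cI}S^A\times\cU(A)\Big)\Big/\ (f\circ i,x)\sim(f,i_*x),$$
and let $\varepsilon:W(S)\to D(S)$ be given by $\varepsilon(f,x)=f_*\theta_0(x)$. The space $W[p]$ has the same description, with $S^A$ replaced by the space $E^A$ of maps from $A$ to a fiber of $E\to B$.

\begin{lemma}\label{acyclic}
The map $\varepsilon:W[p]\to D[p]$ is $R$-acyclic.
\end{lemma}

\begin{proof}
The degeneracies of the two simplicial spaces are inclusions of subcomplexes, so their realizations are homotopy colimits. Hence it suffices to treat $W(S)\to D(S)$ for a nonempty set $S$.

The complex $W(S)$ is the union of the subcomplexes $W(S')$ with $S'\subset S$ and $1\le|S'|\le m$, and $W(S')\cap W(S'')=W(S'\cap S'')$. The same holds for $D$. Thus $\varepsilon$ is the homotopy colimit of the maps $W(S')\to D(S')$, and we may assume $|S|\le m$.

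Now $D(S)$ is a simplex, and we must show that $W(S)$ has the $R$-homology of a point. Its cellular chain complex is $R[S^{(-)}]\otimes_\cI C_*(\cU;R)$. We may replace $C_*(\cU;R)$ by the resolution~\eqref{resolution}. The chain map
$$f\otimes(a_1\wedge\dots\wedge a_k)\mapsto f(a_1)\wedge\dots\wedge f(a_k)$$
identifies the $k$-th term of the result, $R[S^k]\otimes_{\Sigma_k}\mathrm{sgn}$, with $\Lambda^kR[S]$. So we obtain the oriented chain complex of the simplex $D(S)$.
\end{proof}

Let $\cC$ be the following category. An object is a pair $c=(A,C)$, where $A\in\cI$ and $C$ is a component of $E^A$. A morphism $(A,C)\to(A',C')$ is an injection $i:A\to A'$ with $i^*(C')\subset C$. We regard functors on $\cI$ as functors on $\cC$. Since
$$\cI(A_0,A)=\coprod_{C_0}\cC\big((A_0,C_0),(A,C)\big),$$
representable functors become disjoint unions of representable functors. So $\cU$ is a free $\cC$-complex, and~\eqref{resolution} remains a projective resolution over $\cC$. Moreover, $W[p]$ is obtained by gluing the spaces $C\times\cU(A)$ along the morphisms of $\cC$.

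\begin{lemma}\label{obstruction}
Let $Y$ be a functor from $\cC$ to nonempty, $(m-2)$-connected, simple spaces whose homotopy groups are $R$-modules. Then there is a natural map $\cU\to Y$.
\end{lemma}

\begin{proof}
By connectivity, a natural map exists on the $(m-1)$-skeleton. Suppose that one is given on the $j$-skeleton, where $j\ge m-1$. As the values of $Y$ are connected and simple, $\pi_jY$ is a functor from $\cC$ to $R$-modules. The obstruction class lies in
$$H^{j+1}\big(\Hom_\cC(C_*(\cU;R),\pi_jY)\big)=\Ext^{j+1}_{R\cC}(R,\pi_jY).$$
This group is zero, because the resolution~\eqref{resolution} has length $m-1$. So the map extends to the $(j+1)$-skeleton after a change on the $j$-cells. Each cell is changed at most once, and the induction defines a map on all of $\cU$.
\end{proof}

\subsection{Components of the fiber}
Put $\pi=\pi_1(B)$ and $T=\pi_0(F)$. Let $\bar p:\bar E\to B$ be the covering with fiber $T$, and let $r:E\to\bar E$ collapse the components of the fibers. Then $D[\bar p]$ and $J[\bar p]$ are the flat bundles associated to the $\pi$-spaces $D(T)$ and $J(T)$. The next lemma is essentially the argument used for groups in~\cite{KW1,Dr,JK}.

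\begin{lemma}\label{discrete}
Under assumption \textup{(b)}, there is a $\pi$-equivariant map $\varphi:D(T)\to J(T)$ such that $\varphi(\Delta(S))\subset J(S)$ for all $S\subset T$ with $1\le|S|\le m$.
\end{lemma}

\begin{proof}
If an element of $\pi$ permuted such a set $S$ nontrivially, then one of its powers would have an orbit of prime size at most $m$. So the stabilizer of $S$ fixes $\Delta(S)$ and $J(S)$ pointwise.

We define $\varphi$ by induction on $|S|$. Choose one $S$ in each orbit. The map already defined on $\partial\Delta(S)$ takes values in the $(m-2)$-connected space $J(S)$, and $\dim\Delta(S)\le m-1$. Extend it to a map $\Delta(S)\to J(S)$, and then extend by equivariance.
\end{proof}

We also write $\varphi:D[\bar p]\to J[\bar p]$ for the induced map over $B$.

\begin{lemma}\label{fiber}
Under assumption \textup{(a)}, the homotopy fibers of $r_*:J[p]\to J[\bar p]$ are simply connected and $R$-local.
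\end{lemma}

\begin{proof}
They are the homotopy fibers of the map $J(F)\to J(T)$ of connected spaces. This map has a right inverse, obtained by choosing a point in each component of $F$. It is also an isomorphism on $\pi_1$. Indeed, for $m\ge3$ both spaces are simply connected. For $m=2$ they are homotopy equivalent to $\Sigma(F\wedge F)$ and $\Sigma(T\wedge T)$, and both fundamental groups are free on the non-base points of $T\wedge T$. Hence the homotopy fiber is simply connected.

Let $\ell\le m$. By (a), the map $F\to T$ is $\Z/\ell$-acyclic, and so are its finite powers. The map $J(F)\to J(T)$ is a homotopy colimit of such powers, indexed by the nonempty subsets of $\{1,\dots,m\}$. So it is $\Z/\ell$-acyclic too. Thus $\ell$ acts invertibly on the reduced integral homology of the homotopy fiber, and (L2) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Assume $\dsecat(p)<m$. Let $Q$ be the space of triples $(\mu,z,\gamma)$, where $\mu\in D[p]$, $z\in J[p]$, and $\gamma$ is a path in $J[\bar p]$ from $\varphi(r_*\mu)$ to $r_*z$. By Lemma~\ref{fiber}, the projection $q:Q\to D[p]$ is a fibration with simply connected $R$-local fibers.

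\smallskip
\emph{Step 1. It suffices to lift $\varepsilon:W[p]\to D[p]$ to $Q$.}
Given such a lift, $q$ has a section by Lemma~\ref{acyclic} and (L4). By Proposition~\ref{char}, $D[p]\to B$ also has a section. Composing, we get a map $B\to Q\to J[p]$. The paths $\gamma$ show that its projection to $B$ is homotopic to the identity. So $J[p]$ has a section, and $\secat(p)<m$.

\smallskip
\emph{Step 2. A diagram of local spaces.}
For $c=(A,C)\in\cC$, put
$$N(c)=\{(t,g)\in\Delta(A)\times\Map(C,Q)\mid qg(f)=f_*t\ \text{ for all } f\in C\}.$$
A morphism $i$ acts by $(t,g)\mapsto(i_*t,g\circ i^*)$, so $N$ is a functor on $\cC$. The projection of $N(c)$ to the contractible space $\Delta(A)$ is a fibration. Its fibers are the spaces of sections of pull-backs of $q$ to $C$. By (L3), $N(c)$ is $R$-local.

A natural map $\cU\to N$ consists of a map $\theta:\cU\to\Delta$, natural on $\cC$, and a lift to $Q$ of the map
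$$W[p]\to D[p],\qquad(f,x)\mapsto f_*\theta(x).$$
The linear homotopy from $\theta$ to $\theta_0$ shows that this map is homotopic to $\varepsilon$. So it remains to find a natural map $\cU\to N$.

\smallskip
\emph{Step 3. A diagram made from finite sets.}
For $c=(A,C)$ and $f\in C$, declare $a\sim a'$ in $A$ if $rf(a)=rf(a')$. Since $C$ is connected and $\bar p$ is a covering, this relation does not depend on $f$. Let $\kappa:A\to\bar A$ be the quotient map. Then $rf=\bar f\kappa$, where $\bar f$ is an injection of $\bar A$ into a fiber of $\bar p$.

By Lemma~\ref{discrete}, there is a unique map $\varphi_c:\Delta(\bar A)\to J(\bar A)$ with $\varphi\bar f_*=\bar f_*\varphi_c$. It does not depend on $f$, because any two of the maps $\bar f$ differ by parallel transport, which commutes with $\varphi$. A morphism $c\to c'$ induces an injection $\bar A\to\bar A'$, and both $\kappa$ and $\varphi_c$ are natural with respect to it.

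Let $Z(c)$ be the space of triples $(t,z,\gamma)$, where $t\in\Delta(A)$, $z\in J(A)$, and $\gamma$ is a path in $J(\bar A)$ from $\varphi_c(\kappa_*t)$ to $\kappa_*z$. Then $Z$ is a functor on $\cC$, and the formula
$$(t,z,\gamma)\mapsto\big(t,\ f\mapsto(f_*t,\,f_*z,\,\bar f_*\gamma)\big)$$
defines a natural map $Z\to N$.

The space $Z(c)$ is homotopy equivalent to the homotopy fiber of $\kappa_*:J(A)\to J(\bar A)$. This is a map of $(m-2)$-connected spaces, and it has a right inverse because $\kappa$ does. So $Z(c)$ is $(m-2)$-connected. For $m\ge3$, it is thus simply connected. For $m=2$, there are two cases. If $\kappa$ is bijective, then $Z(c)$ is contractible. Otherwise $|A|=2$ and $|\bar A|=1$, so $Z(c)\simeq J(A)=S^1$.

\smallskip
\emph{Step 4. Conclusion.}
By (L2), the functor $c\mapsto Z(c)_R$ satisfies the hypotheses of Lemma~\ref{obstruction}. So we have natural maps
$$\cU\to Z_R\to N_R\leftarrow N.$$
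The last one is an objectwise weak equivalence, by Step 2 and (L1). Since $\cU$ is a free $\cC$-complex, we obtain a natural map $\cU\to N$. This proves $\secat(p)<m$. The converse follows from $\dsecat(p)\le\secat(p)$. \qed

\subsection{Consequences for $\dcat$ and $\dTC$}

\begin{cor}\label{anygroup}
Let $X$ be path-connected, and let $\pi_i(X)$ be a $\Z[1/(n+1)!]$-module for every $i\ge2$.
\begin{enumerate}
\item If $\pi_1(X)$ has no element of prime order $\ell\le n+1$, then $\dcat(X)\le n$ if and only if $\cat(X)\le n$.
\item If $x\mapsto x^\ell$ is injective on $\pi_1(X)$ for all primes $\ell\le n+1$, then $\dTC_r(X)\le n$ if and only if $\TC_r(X)\le n$.
\end{enumerate}
In particular, $\dcat=\cat$ and $\dTC_r=\TC_r$ for all nilpotent rational spaces.
\end{cor}

\begin{proof}
Each component of the fiber is homotopy equivalent to a power of the loop space of the universal cover of $X$. Such a space is simple, and its homotopy groups are $\Z[1/(n+1)!]$-modules. This gives (a).

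In case (1), $\pi=\pi_1(X)$ acts on itself by translations, so (b) holds. In case (2), $\pi^r$ acts on the cosets of the diagonal subgroup. If $(g_1,\dots,g_r)$ has an orbit of size $\ell$ through the coset of $(x_1,\dots,x_r)$, then the elements $x_i^{-1}g_ix_i$ are not all equal, but their $\ell$-th powers are. So (b) holds again.
\end{proof}

\begin{cor}\label{simply}
Let $X$ be simply connected, and let $R\subset\Q$ be a subring containing $1/(n+1)!$. If $\dcat(X)\le n$, then $\cat(X_R)\le n$. If $\dTC_r(X)\le n$, then $\TC_r(X_R)\le n$. Consequently, for every prime $\ell$,
\begin{align*}
\dcat(X)&\ge\cat(X_\Q), & \dcat(X)&\ge\min\{\cat(X_{(\ell)}),\ell-1\},\\
\dTC_r(X)&\ge\TC_r(X_\Q), & \dTC_r(X)&\ge\min\{\TC_r(X_{(\ell)}),\ell-1\}.
\end{align*}
\end{cor}

\begin{proof}
We treat $\dTC_r$, the proof for $\dcat$ being the same. If $n=0$, then $X$ is contractible, so let $n\ge1$. Let $\lambda:X^r\to X_R^r$ be the localization, and let $p_R:P(X_R)\to X_R^r$ be the path fibration. The path fibration of $X$ maps to $\lambda^*p_R$ over $X^r$, so $\dsecat(\lambda^*p_R)\le n$. The fiber of $p_R$ is connected, and its reduced homology groups are $R$-modules. By Theorem~\ref{main}, $\secat(\lambda^*p_R)\le n$.

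Thus $\lambda$ lifts to the $(n+1)$-fold fiberwise join of $p_R$, whose fiber is simply connected and $R$-local. The map $\lambda$ is an $R$-homology equivalence onto a simply connected space, so it is $R$-acyclic. By (L4), the join has a section.

For the displayed inequalities, take $R=\Q$, or take $R=\Z_{(\ell)}$ when $n\le\ell-2$.
\end{proof}

\begin{rem}
The product inequality asked about in \cite[Question~3.4]{DJ} fails in general~\cite{Dr}. By Corollary~\ref{anygroup}, it holds for simply connected rational spaces. For those of finite type it is an equality, since $\cat$ is additive on them~\cite{FHL}.
\end{rem}

\section{Some Computations}\label{computations}

\subsection{The category of simply connected complexes}

\begin{ex}
Let $X=(\C P^2\vee S^2)\cup e^7$, where the cell is attached by the Whitehead product of the Hopf map $S^5\to\C P^2$ and the inclusion of $S^2$. Its rational cup-length is $2$, while $\cat(X_\Q)=\cat(X)=3$~\cite{LS}. By Corollary~\ref{simply} and~\cite{FHL}, we have $\dcat(X^k)=3k$ for all $k$. The rational cup-length gives only $2k$.
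\end{ex}

Let $L^k$ denote the $k$-skeleton of the infinite lens space $B\Z/\ell$, with one cell in each dimension.

\begin{thm}\label{stunted}
Let $a\ge1$ and $b\ge(\ell-1)(a+1)$. The finite complex $X=L^{2b}/L^{2a}$ is $2a$-connected and $\Z_{(\ell)}$-local, and
$$\dcat(X)=\ell-1,\qquad\dTC(X)\le\ell^2-1,\qquad\TC(X)\ge\cat(X)\ge\Big\lfloor\frac b{a+1}\Big\rfloor.$$
\end{thm}

\begin{proof}
The cells of $X$ other than the base point have dimensions $2a+1,\dots,2b$, and its reduced homology is a finite $\ell$-group. For $a<j\le b$, the map $H^{2j}(X;\Z)\to H^{2j}(L^{2b};\Z)=\Z/\ell$ is an isomorphism. So a generator $u$ of $H^{2a+2}(X;\Z)$ has $u^k$ of order $\ell$ whenever $1\le k\le b/(a+1)$. This gives the bound on $\cat(X)$. By Theorem~\ref{factorial}, it also gives $\dcat(X)\ge\ell-1$.

The inequality $\dcat(L^{2b})\le\ell-1$ is due to Dranishnikov~\cite{Dr}. Here is a direct proof. The universal cover of $L^{2b}$ is the join $S^{2b-1}*\Z/\ell$. At its point $(1-t)z+tj$, define $w=(1-t)/\ell+t$ if $j=0$, and $w=(1-t)/\ell$ otherwise. The values of $w$ on each orbit add up to $1$. The open set $\{w>0\}$ deformation retracts onto the disc $S^{2b-1}*\{0\}$. So its points $x$ are joined to a fixed point by paths $\gamma_x$ that depend continuously on $x$. To $y\in L^{2b}$, assign the projections of the paths $\gamma_x$ with weights $w(x)$, where $x$ runs over the lifts of $y$ with $w(x)>0$. This is a continuous family of measures, each supported on at most $\ell$ paths.

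Replace $X$ by the homotopy equivalent complex $L^{2b}\cup\mathrm{Cone}(L^{2a})$. The family above gives a section, over the subcomplex $L^{2b}$, of $\cB_\ell$ applied to the based path fibration of $X$. The remaining cells have dimension at most $2a+1$. So the section extends to $X$ if the fiber $\cB_\ell(\Omega X)$ is $2a$-connected.

Stronger connectivity estimates are in~\cite{KK}, but this one is immediate. Choose a simplicial set $K$ with $|K|\simeq\Omega X$ and with only one $k$-simplex for each $k<2a$. The $2a$-skeleton of $D(|K|)=|k\mapsto D(K_k)|$, formed with $m=\ell$, lies in the subspace $|K|$ of Dirac measures. This subspace contracts in $D(|K|)$ by $(1-t)\delta_x+t\delta_{x_0}$. So $D(|K|)$ is $2a$-connected, and Lemma~\ref{topologies} applies. Hence $\dcat(X)=\ell-1$.

Finally, $\dTC(X)\le\dcat(X\times X)\le\ell^2-1$ by \cite[Propositions~3.5 and~3.11]{DJ}.
\end{proof}

For $\ell=2$, we get simply connected stunted projective spaces with $\dcat=1$ and arbitrarily large $\cat$. The double of a regular neighborhood of such a space in a high-dimensional Euclidean space is a closed simply connected manifold. It dominates $X$ and is covered by two open sets homotopy equivalent to $X$. A partition of unity shows that it has $\dcat\le3$, while its $\cat$ is at least $\cat(X)$.

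\begin{cor}\label{sharp}
Let $\ell\le n+1$ be a prime. Theorem~\ref{main} becomes false if either \textup{(a)} or \textup{(b)} is omitted for the single prime $\ell$.
\end{cor}

\begin{proof}
For (a), take the based path fibration of the space in Theorem~\ref{stunted}, with $b$ large. For (b), take that of $B\Z/\ell$, which has $\dcat\le\ell-1$~\cite{KW1} and $\cat=\infty$. In each case all the other conditions hold.
\end{proof}

\subsection{The Klein bottle}
For the non-orientable surfaces $N_g$, it is known that $\dTC(N_1)=1$~\cite{DJ} and $\dTC(N_g)=4$ for $g\ge3$~\cite{Dr}. The Klein bottle $N_2$ was left open in~\cite{Dr} and~\cite{JK}.

\begin{thm}\label{klein}
$\dTC(N_2)=3$.
\end{thm}

\begin{proof}
Write $N_2=\R^2/\Gamma$, where $\Gamma$ is generated by $(s,t)\mapsto(s,t+1)$ and $(s,t)\mapsto(s+1,-t)$. Let
$$w(s,t)=\max\{0,1-|s|\}\cdot\max\{0,1-|t|\}.$$
For $x,y\in\R^2$, let $[x,y]$ be the projection to $N_2$ of the segment from $x$ to $y$, and put
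$$\mu(x,y)=\sum_{y'\in\Gamma y}w(y'-x)\,\delta_{[x,y']}.$$
The orbit of $y=(s,t)$ consists of the points $(s+k,(-1)^kt+j)$ with $j,k\in\Z$. Summing first over $j$ and then over $k$ shows that the total mass is $1$. At most two values of $k$ contribute, and each of them with at most two values of $j$. The function $w$ is continuous, has compact support, and is invariant under the linear parts of the elements of $\Gamma$. So $\mu$ descends to a continuous map $N_2\times N_2\to\cB_4(P(N_2))$. Hence $\dTC(N_2)\le3$.

For the lower bound we use a Borsuk--Ulam argument, as is done for lens spaces in~\cite{Dr}. Since $N_2=\R P^2\#\R P^2$, the group $H^1(N_2;\Z/2)$ has a basis $\alpha,\beta$ with $\alpha^2=\beta^2=\omega\ne0$. Write $\bar u=u\times1+1\times u$. The pair $(\bar\alpha,\bar\beta)$ classifies a regular covering of $N_2\times N_2$ with group $V=(\Z/2)^2$. This covering is trivial over the diagonal, so the path fibration maps to it.

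If $\dTC(N_2)\le2$, then the associated bundle with fiber $\cB_3(V)=\partial\Delta(V)$ has a section. This is the sphere bundle of the reduced regular representation of $V$, which is the sum of the three nontrivial real characters. So the top Stiefel--Whitney class $\bar\alpha\bar\beta(\bar\alpha+\bar\beta)$ vanishes. But $\bar\alpha^2=\bar\beta^2=\bar\omega$, and therefore
$$\bar\alpha\bar\beta(\bar\alpha+\bar\beta)=\bar\omega(\bar\alpha+\bar\beta)=\omega\times(\alpha+\beta)+(\alpha+\beta)\times\omega\ne0.$$
This contradiction shows that $\dTC(N_2)\ge3$.
\end{proof}

Since $\TC(N_2)=4$~\cite{CV}, the equality $\dTC(\Gamma)=\TC(\Gamma)$ fails for a torsion-free group. So in Corollary~\ref{anygroup}(2), uniqueness of roots cannot be weakened to the absence of torsion.

\subsection{The permutational bound for groups}
Jauhari and Knudsen~\cite{JK} bound $\dTC(\Gamma)$ from below by a number $\TC_{\mathcal P_2}(\Gamma^2)$. It is the least $n$ for which $E(\Gamma\times\Gamma)$ maps equivariantly to the $n$-skeleton of the barycentric subdivision of the simplex $\Delta^\Gamma$ spanned by $\Gamma$. Here $\Gamma\times\Gamma$ acts on the vertices by $(g,h)x=gxh^{-1}$. Their Conjecture~1.4 asserts that this bound is exact for torsion-free groups.

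\begin{prop}
For a prime $\ell\ge5$, the torsion-free group $\Gamma=\langle x,y\mid x^\ell=y^\ell\rangle$ satisfies $\TC_{\mathcal P_2}(\Gamma^2)\le3$ and $\dTC(\Gamma)=4$.
\end{prop}

\begin{proof}
The group $\Gamma$ is an amalgam of two infinite cyclic groups over the central subgroup generated by $z=x^\ell$. So it is torsion-free and has a $2$-dimensional classifying space, whence $\dTC(\Gamma)\le4$.

Define $\chi:\Gamma\to\Z/\ell$ by $\chi(x)=1$ and $\chi(y)=0$. It does not lift to $\Z/\ell^2$, so its Bockstein $\omega\in H^2(\Gamma;\Z/\ell)$ is nonzero. The homomorphism $(g,h)\mapsto\chi(g)-\chi(h)$ vanishes on the diagonal, and its Bockstein is $\bar\omega=\omega\times1-1\times\omega$. Hence the $4$-fold fiberwise join of the path fibration maps to that of $E\Z/\ell\to B\Z/\ell$. The latter is homotopy equivalent to the $3$-dimensional complex $(\Z/\ell)^{*4}/(\Z/\ell)$. So $\bar\omega^2=-2\,\omega\times\omega\ne0$ vanishes on the join; this is a weight estimate of the kind introduced in~\cite{FG}. As $4!$ is prime to $\ell$, Theorem~\ref{factorial} gives $\dTC(\Gamma)\ge4$.

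Let $\mathcal T$ be the Bass--Serre tree of the amalgam, and let $\deg:\Gamma\to\Z$ send $x$ and $y$ to $1$. The group $\Gamma\times\Gamma$ acts on the contractible $3$-complex $\mathcal T\times\mathcal T\times\R$, where $(g,h)$ translates $\R$ by $\deg g-\deg h$. Each isotropy group contains $\langle(z,z)\rangle$ with finite index, and $(z,z)$ acts trivially on $\Gamma$. So each isotropy group has a nonempty convex fixed set in $\Delta^\Gamma$. Therefore $\mathcal T\times\mathcal T\times\R$ admits an equivariant cellular map to the barycentric subdivision of $\Delta^\Gamma$. Composing it with an equivariant map $E(\Gamma\times\Gamma)\to\mathcal T\times\mathcal T\times\R$ proves the first inequality.
\end{proof}

By Corollary~\ref{analog}, it does not matter here that~\cite{JK} uses the quotient topology on measures.

\section{Epilogue}\label{epilogue}

Corollary~\ref{sharp} shows that Theorem~\ref{main} is optimal for general fibrations, and Theorem~\ref{stunted} shows that the threshold $\ell-1$ in Corollary~\ref{simply} is optimal for $\dcat$. For $\dTC$, the threshold is attained by the simple space $B\Z/\ell$, which has $\dTC=\ell-1$ and $\TC=\infty$. Among simply connected spaces, we have only shown that it cannot be raised beyond $\ell^2-1$.

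\begin{question}
Is there, for each prime $\ell$, a simply connected space $X$ with $\dTC(X)=\ell-1<\TC(X_{(\ell)})$?
\end{question}

For torsion-free groups, the Klein bottle gives a difference of $1$. We do not know a larger one.

\begin{question}
Is $\TC(\Gamma)-\dTC(\Gamma)$ unbounded on torsion-free groups with finite classifying spaces?
\end{question}

Finally, Corollary~\ref{analog} uses the CW homotopy type. It leaves the conjecture of Knudsen and Weinberger open for other metrizable spaces.

\end{document}
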